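# An elementary proof that submodular Laplacian systems are solvable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii, Soma and Yoshida used the ellipsoid method to show that a submodular Laplacian system $L_F(x)\ni b$ can be solved in polynomial time. We give a short, complete proof that invokes no optimization algorithm. Our algorithm only sorts vectors and solves linear equations. It has no accuracy parameter and no rounding step, and it returns either an exact solution or a certificate that none exists. The same argument solves their regression problem.

## 1. Introduction

Let $V=[n]=\{1,\dots,n\}$ and let $E$ be a finite set. A *submodular transformation* is a family $F=(F_e)_{e\in E}$ of nonnegative submodular functions on $2^V$. As in [FSY], we assume $F_e(\emptyset)=F_e(V)=0$. Write $w(S)=\sum_{i\in S}w(i)$ and define

$$B_e=\{w\in\mathbb R^n:\ w(V)=0,\ \ w(S)\le F_e(S)\text{ for all }S\subseteq V\},\qquad f_e(x)=\max_{w\in B_e}\langle w,x\rangle .$$

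The set of maximizers is the subdifferential $\partial f_e(x)$. Yoshida's *submodular Laplacian* [Y1] is the set-valued map

$$L_F(x)=\sum_{e\in E}f_e(x)\,\partial f_e(x).$$

We use the standard model of computation. The family $F$ is given by a value oracle. Its values and the entries of $b$ are rationals whose numerators and denominators have at most $\beta$ bits, where $\beta$ is given.

**Theorem 1.** *There is a deterministic algorithm, running in time polynomial in $n$, $|E|$ and $\beta$, that returns either*

- *a rational vector $x$ with $L_F(x)\ni b$, or*
- *a rational vector $d$ with $\langle b,d\rangle=1$ and $f_e(d)=0$ for all $e$, in which case the system has no solution.*

This is the main theorem of Fujii, Soma and Yoshida [FSY, Theorem 1], with a certificate added for the unsolvable case.

### Previous proofs

The proof in [FSY] writes the system as a convex program, invokes the ellipsoid method, and applies the Karush–Kuhn–Tucker conditions. The authors also observe that one can minimize the energy $\Phi$ of Section 2 directly and use the first-order condition. That variant is the simplest earlier proof I know.

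It is short on the page because the algorithmic work lies inside the appeal to the ellipsoid method. That method returns an approximate minimizer, which need not come close to satisfying the inclusion. For example, take the cut function of a single hyperedge $\{1,2,3\}$ and $b=(1,1,-2)$. Then $(2,2,0)$ is a solution, but $L_F(2+\varepsilon,2,0)=\{(2+\varepsilon)(1,0,-1)\}$ for every $\varepsilon>0$.

Written in full, the earlier route therefore needs the ellipsoid method with its finite-precision analysis, a bound on the size of a minimizer, and a procedure for rounding to an exact minimizer. Such tools are developed in [KTK, GLS] and are left implicit in [FSY].

Later algorithms treat regularized or more structured problems and give approximate solutions [LHM, ACDOT]. In particular, Yoshida [Y2] solves systems for hypergraph cut functions to high accuracy in almost-linear time. These results do not imply Theorem 1.

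### What is new

The contribution is the proof; no gain in running time is claimed. It consists of two lemmas of linear algebra.

- **Lemma 2** turns any vector $z$ into a point $x$ that is at least as good as every point in a half-space containing $z$. The half-space is bounded by a hyperplane through the origin, and the bit size of $x$ is bounded independently of $z$.
- **Lemma 3** chooses polynomially many vectors $z$ so that these half-spaces cover $\mathbb R^n$.

The best of the resulting points $x$ is then an exact solution.

We do not use the ellipsoid method, Diophantine approximation, Lagrange multipliers, submodular function minimization, or a linear or quadratic programming solver. Beyond linear algebra, including polynomial-time Gaussian elimination, we use two textbook facts. The directional derivative of a finite convex function is the support function of its subdifferential, and a feasible system of linear inequalities has a basic solution.

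Sections 2–4 contain the whole proof, including the bit-size bounds. Section 5 derives the regression theorem of [FSY]. Section 6 shows that every proof of Theorem 1 must contain or cite a polynomial-time algorithm for linear programming.

### Sources of the ideas

The loop in Lemma 2 adapts the minor cycle of Wolfe's algorithm [W].

The statement of Lemma 3 also follows from the ellipsoid method. Our algorithm for it is the second-order perceptron [CCG], with each example rescaled to a prescribed length in the current metric. The determinant potential is familiar from rescaling algorithms [HR, DVZ], which alternate first-order phases with changes of metric. I have not seen this single-loop version or its analysis elsewhere.

Collecting cuts from an oracle that always answers is the "ellipsoid against hope" idea [PR]. Jiang and Leyton-Brown [JL] obtained exactness in that setting by using cuts of bounded size.

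## 2. Two standard facts

**The greedy rule** (Edmonds [E]). A *chamber* is a cone $C=\{x:x_{\pi(1)}\ge\dots\ge x_{\pi(n)}\}$, where $\pi$ is a permutation. When working in one chamber, we relabel so that $\pi$ is the identity. Put

$$w_e(i)=F_e([i])-F_e([i-1]),\qquad M_C=\sum_e w_ew_e^{\top}.$$

Submodularity gives $w_e(S)\le\sum_{i\in S}\big(F_e(S\cap[i])-F_e(S\cap[i-1])\big)=F_e(S)$. Also $w_e(V)=0$, so $w_e\in B_e$. For $x\in C$ and any $w\in B_e$,

$$\langle w,x\rangle=\sum_{i<n}(x_i-x_{i+1})\,w([i])\ \le\ \sum_{i<n}(x_i-x_{i+1})\,F_e([i])=\langle w_e,x\rangle. \tag{1}$$

Thus $f_e(x)=\langle w_e,x\rangle\ge0$, and

$$M_Cx\in L_F(x),\qquad x^{\top}M_Cx=\sum_e f_e(x)^2\qquad\text{for all }x\in C. \tag{2}$$

**The energy** (see [FSY]). Let

$$\Phi(x)=\tfrac12\sum_e f_e(x)^2-\langle b,x\rangle .$$

This function is convex, because each $f_e$ is convex and nonnegative. Its derivative at $x$ in direction $y$ is $\sum_e f_e(x)\max_{w\in\partial f_e(x)}\langle w,y\rangle-\langle b,y\rangle$. That is the support function of the compact convex set $L_F(x)-b$. Hence

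$$\partial\Phi(x)=L_F(x)-b, \tag{3}$$

and the solutions of $L_F(x)\ni b$ are exactly the minimizers of $\Phi$.

## 3. Two lemmas

**Lemma 2.** *Let $M\in\mathbb Q^{n\times n}$ be symmetric positive semidefinite, let $b\in\mathbb Q^n$, and let $z$ be a rational point of a chamber $C$. In polynomial time we can find either*

*(a) $x\in C$ such that $g=b-Mx$ satisfies $\langle g,x\rangle=0$ and $\langle g,z\rangle\le0$, or*

*(b) $d\in C$ with $Md=0$ and $\langle b,d\rangle=1$.*

*The bit size of the output is bounded by a polynomial in the size of $(M,b)$, independently of $z$.*

*Proof.* Let $U=\{y: y_i=y_j\text{ whenever }z_i=z_j\}$. Gaussian elimination finds $d\in U$ such that either

$$\text{(i)}\ \ b-Md\perp U\qquad\text{or}\qquad\text{(ii)}\ \ Md=0\ \text{ and }\ \langle b,d\rangle=1 .$$

Indeed, let the columns of $P$ be the indicator vectors of the classes of equal coordinates of $z$. They span $U$. Either $P^{\top}MP\xi=P^{\top}b$ has a solution, or some $\xi$ satisfies $P^{\top}MP\xi=0$ and $\langle P^{\top}b,\xi\rangle=1$. In the second case $MP\xi=0$, since $M$ is positive semidefinite. Take $d=P\xi$. It is computed from $M$, $b$ and a $0/1$ matrix, so it obeys the size bound.

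If $d\in C$, stop and output $d$. Otherwise replace $z$ by $z+sd$ and repeat, where

$$s=\min\Big\{\frac{z_i-z_{i+1}}{d_{i+1}-d_i}:\ d_i<d_{i+1}\Big\}>0 .$$

The new $z$ lies in $C$, keeps all its ties, and gains a new one. So $U$ shrinks, and there are at most $n$ rounds. Each update multiplies $z$ by a matrix $I+d(\mathbf e_i-\mathbf e_{i+1})^{\top}/(d_{i+1}-d_i)$, whose size is polynomial in that of $(M,b)$. The running time is therefore polynomial.

If the last $d$ has type (ii), we have (b). Otherwise call it $x$, and put $g=b-Mx$. Then $g$ is orthogonal to the last $U$, hence to $x$ and to the last $z$. The last $z$ is the original one plus a nonnegative combination of the earlier directions $d$. So it suffices to show that $\langle g,d\rangle\ge0$ for each of them.

For type (ii), $\langle g,d\rangle=1$. For type (i), $d-x$ lies in that round's $U$ and is therefore orthogonal to $b-Md$. Hence

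$$\langle g,d\rangle=\langle b-Mx,\,d-x\rangle=\langle M(d-x),\,d-x\rangle\ge0. \qquad\blacksquare$$

**Lemma 3.** *Let $G$ be a given positive integer. Suppose that each query $z\in\mathbb Q^n$ we make is answered by some $g\in\mathbb Z^n$ with $\|g\|_\infty\le G$ and $\langle g,z\rangle\le0$. Then, in time polynomial in $n$ and $\log G$, we can collect answers $g_1,\dots,g_T$ such that every $y\in\mathbb R^n$ satisfies $\langle g_t,y\rangle\le0$ for some $t$.*

*Proof.* Put $R=(nG)^{n+1}$ and $N=8n\lceil\log_2(1+R^2)\rceil$. Start with $A=I$ and $v=0$. For $t=1,\dots,N^2$, do the following.

1. Query $z=A^{-1}v$ and receive $g_t$. If $g_t=0$, stop, since the conclusion holds.
2. Choose $k\in\mathbb Z$ so that $u_t=2^kg_t$ satisfies $\frac1{8N}<u_t^{\top}A^{-1}u_t\le\frac1{2N}$.
3. Replace $A$ by $A+u_tu_t^{\top}$ and $v$ by $v+u_t$.

*Running time.* Step 2 and Cauchy–Schwarz give $u_tu_t^{\top}\preceq A$. So $I\preceq A\preceq2^{N^2}I$ throughout, and $|k|=O(N^2)$. Thus the entries of $A$ and $v$ are dyadic rationals with $O(N^2)$ bits.

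*Correctness.* The matrix $A^{-1}$ only decreases in the semidefinite order. In step 2 we have $\langle u_t,A^{-1}v\rangle\le0$, so

$$(v+u_t)^{\top}A^{-1}(v+u_t)\le v^{\top}A^{-1}v+\tfrac1{2N}.$$

Step 3 multiplies $\det A$ by $1+u_t^{\top}A^{-1}u_t$. The final $A$ and $v$ therefore satisfy

$$u_t^{\top}A^{-1}u_t\le\tfrac1{2N}\ \text{ for all }t,\qquad v^{\top}A^{-1}v\le\tfrac N2, \tag{4}$$

$$\det A>\big(1+\tfrac1{8N}\big)^{N^2}\ge2^{N/8}\ge(1+R^2)^n. \tag{5}$$

Suppose the conclusion fails. Then the system $\langle g_t,y\rangle\ge1$ (for all $t$) is feasible. By Cramer's rule, a basic solution has $\|y\|_\infty\le n!\,G^n$, so $\|g_t\|\,\|y\|\le R$ in the Euclidean norm. Rescale $y$ to unit length and put $a_t=\langle u_t,y\rangle>0$. Then $\|u_t\|\le Ra_t$.

Let $q=y^{\top}Ay=1+\sum_t a_t^2$. By Cauchy–Schwarz and (4),

$$a_t\le\sqrt{q/(2N)},\qquad \sum_t a_t=\langle v,y\rangle\le\sqrt{qN/2}.$$

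Multiplying these bounds gives $q-1=\sum_t a_t^2\le q/2$. Hence $\sum_t a_t^2\le1$ and $\sum_t\|u_t\|^2\le R^2$. It follows that $A\preceq(1+R^2)I$, contradicting (5). $\blacksquare$

## 4. Proof of Theorem 1

Run the algorithm of Lemma 3. To answer a query $z$, sort it to find a chamber $C\ni z$, and apply Lemma 2 to $(M_C,b)$.

In case (b), stop and return $d$. By (2), $f_e(d)=0$ for all $e$. Thus $\Phi(sd)=-s$ for all $s\ge0$, so $\Phi$ has no minimizer and the system has no solution.

In case (a), record $x$ and $g=b-M_Cx$, and answer with $g$ multiplied by the product of its denominators. The size bound in Lemma 2 supplies a value of $G$, valid for all queries, with $\log G$ polynomial in $n$, $|E|$ and $\beta$. So the whole run takes polynomial time.

Suppose case (b) never occurs, and let $(x_t,g_t)$ be the recorded pairs. We have $\langle g_t,x_t\rangle=0$, and $-g_t\in\partial\Phi(x_t)$ by (2) and (3). For any $y\in\mathbb R^n$, Lemma 3 provides $t$ with $\langle g_t,y\rangle\le0$. Then

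$$\Phi(y)\ \ge\ \Phi(x_t)-\langle g_t,\,y-x_t\rangle\ \ge\ \Phi(x_t).$$

So the recorded point with the least value of $\Phi$ is a global minimizer. Return it. By (3), it satisfies $L_F(x)\ni b$. $\blacksquare$

## 5. Regression

The second theorem of [FSY] is proved there using submodular function minimization, the Birkhoff representation of a lattice, and parametric maximum flow. Our two lemmas suffice for it as well.

**Theorem 4** ([FSY, Theorem 2]). *In polynomial time we can find a vector $p$ of least Euclidean norm such that $b+p$ lies in $\bigcup_x L_F(x)$.*

*Proof.* Put $\kappa=1+n2^\beta\|b\|_1$ and

$$\Psi(x)=\tfrac12\|x-b\|^2+\kappa\sum_e f_e(x).$$

For a chamber $C$ with greedy vectors $w_e$, let $b_C=b-\kappa\sum_e w_e$. Then $x-b_C\in\partial\Psi(x)$ for $x\in C$. Run the procedure of Section 4 with $(I,b_C)$ in place of $(M_C,b)$ and $\Psi$ in place of $\Phi$. Case (b) cannot occur, so we obtain a rational minimizer $x$ of $\Psi$. By optimality,

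$$c:=b-x=\kappa\sum_e w'_e\quad\text{for some }w'_e\in\partial f_e(x).$$

We show that $p=-x$ is the answer.

*All $f_e(x)$ vanish.* Relabel so that $x_1\ge\dots\ge x_n$. Since $\Psi(x)\le\Psi(0)$, we have $\|c\|\le\|b\|$. If $x_i>x_{i+1}$, equality in (1) forces $w'_e([i])=F_e([i])$. Therefore

$$\kappa\sum_e F_e([i])=c([i])\le n\|b\|<\kappa2^{-\beta}.$$

Nonzero values of $F_e$ are at least $2^{-\beta}$, so $F_e([i])=0$ for all $e$. Now (1) gives $f_e(x)=0$. In particular, $\langle c,x\rangle=0$.

*Feasibility.* If $f_e(d)=0$ for all $e$, then $\langle c,d\rangle\le\kappa\sum_e f_e(d)=0$. By Theorem 1, the system with right-hand side $c=b+p$ has a solution.

*Optimality.* Any $y$ in the range of $L_F$ is a nonnegative combination of points of the $B_e$. Since all $f_e(x)$ vanish, $\langle y,x\rangle\le0$. Hence

$$\|y-b\|^2=\|y-c\|^2-2\langle y,x\rangle+\|x\|^2\ge\|p\|^2. \qquad\blacksquare$$

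## 6. Theorem 1 contains linear programming

This section is not used above. It explains why an ingredient as strong as Lemma 3 cannot be avoided.

Linear programming reduces in polynomial time to deciding whether $0\in\operatorname{conv}\{a_1,\dots,a_k\}$ for given $a_i\in\mathbb Z^r$ (see [DHR]). We encode this question as one submodular Laplacian system.

Let $K=1+\max_{i,j}|a_{ij}|$ and $V=\{0,1,\dots,k\}$. For each $j\in[r]$ and each sign, let $F_{j,\pm}$ be the cut function of the star whose edge $\{0,i\}$ has weight $K\pm a_{ij}$. Define $b$ by $\langle b,x\rangle=2rK^2\sum_i(x_i-x_0)$.

Write $\lambda_i=|x_i-x_0|$ and $s=\sum_i\lambda_i$. Then $f_{j,\pm}(x)=Ks\pm\sum_i\lambda_ia_{ij}$, so

$$\Phi(x)\ \ge\ rK^2\big((s-1)^2-1\big)+\Big\|\sum_i\lambda_ia_i\Big\|^2,$$

with equality when $x_i\ge x_0$ for all $i$. Thus $\Phi$ attains its minimum, and the minimum equals $-rK^2$ exactly when $0\in\operatorname{conv}\{a_1,\dots,a_k\}$. Theorem 1 therefore implies that linear programming is solvable in polynomial time.
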